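# A short proof of the Chen–Lin bound for the $SU(3)$ Toda system on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved that the $SU(3)$ Toda system on a flat torus with non-critical integer sources has finitely many solutions, and bounded their number. Their proof rests on the blow-up theory of singular Toda systems. We give a self-contained proof that uses no a priori estimate. Finiteness comes instead from the fact that a nonzero holomorphic vector with irreducible monodromy has nonzero Wronskian. The proof extends to $SU(n)$. We also determine the generic number of even solutions with one source in the cases that Chen and Lin left open.

## 1. Introduction

Let $E=\mathbb C/(\mathbb Z+\mathbb Z\tau)$ with $\operatorname{Im}\tau>0$. Let $p_0,\dots,p_m\in E$ be distinct points and let $n_{1k},n_{2k}$ be nonnegative integers. Consider
$$
\Delta u+2e^u-e^v=4\pi\sum_{k=0}^m n_{1k}\delta_{p_k},\qquad
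\Delta v+2e^v-e^u=4\pi\sum_{k=0}^m n_{2k}\delta_{p_k}. \tag{1}
$$
As usual, a solution is a pair of smooth real functions on $X=E\setminus\{p_0,\dots,p_m\}$ that satisfies the equations on $X$, with
$$u=2n_{1k}\log|z-p_k|+O(1),\qquad v=2n_{2k}\log|z-p_k|+O(1)\qquad\text{near }p_k .$$

**Theorem 1** (Chen–Lin [3, Theorem 1.1]). *If $\sum_k n_{1k}\not\equiv\sum_k n_{2k}\pmod 3$, then (1) has at most*
$$
N=\frac1{3\cdot2^{m+1}}\prod_{k=0}^m(n_{1k}+1)(n_{2k}+1)(n_{1k}+n_{2k}+2)
$$
*solutions.*

### Previous work

Existence of solutions is due to Battaglia, Jevnikar, Malchiodi and Ruiz [1]. Lee, Li, Wei, Yang and Zhang [10] recently computed the Leray–Schauder degree of the singular $SU(3)$ system. The degree is a signed count and gives no upper bound.

For the scalar Liouville equation there is an algebraic theory, for which see [2] and [4]. With several sources it uses an explicit factorization, due to C.-L. Wang, of the top-degree terms of the relevant polynomials [4, §2].

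To my knowledge, the only proof of Theorem 1 is the original one. It has four steps.

1. A solution gives a third-order linear ODE without logarithmic solutions. Such ODEs form the zero set $\mathcal Z$ of a polynomial system.
2. Conversely, a solution of (1) is constructed from every point of $\mathcal Z$.
3. The a priori estimate for (1), which comes from the blow-up analysis in [11, 13], is combined with gradient estimates and step 2. This shows that $\mathcal Z$ is bounded, hence finite.
4. Bézout's theorem gives $\#\mathcal Z\le N$.

The depth lies in step 3. Chen and Lin remark that the boundedness "seems difficult to prove from the viewpoint of the polynomials".

### What is new

Steps 2 and 3, including all the blow-up theory, are replaced by Lemma 2 below. Its proof is three short paragraphs of linear algebra and function theory. It is modelled on the finiteness of the Wronski map for spaces of polynomials [6, 7], with irreducibility of the monodromy supplying the linear independence.

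The normal form in Lemma 1 and the weighted Bézout count in Lemma 3 are ideas from [3]. The moving frame in Lemma 4 belongs to the classical correspondence between Toda solutions and holomorphic curves; see [9, 12]. All three lemmas are proved here, so Section 2 is the entire proof of Theorem 1.

Sections 3 and 4 are complements. Section 3 recovers Theorems 1.4 and 1.5 of [3] on even solutions, and settles the problem left open in [3, Remark 6.3]. Section 4 treats $SU(n)$.

Beyond basic complex analysis and differential equations, we use three textbook facts.

* **(F1)** At a regular singular point of a linear ODE, every formal solution $\sum_{r\ge0}c_rt^{\lambda+r}$ converges [5, Chapter 4].
* **(F2)** A bounded algebraic subset of $\mathbb C^n$ is finite. (By Noether normalization, an infinite one maps polynomially onto $\mathbb C$.)
* **(F3)** If $n$ polynomials of degrees at most $d_1,\dots,d_n$, where $d_i\geq 1$, have finitely many common zeros in $\mathbb C^n$, then they have at most $d_1\cdots d_n$ common zeros (Bézout's inequality [8, §12.3]).

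## 2. Proof of Theorem 1

Write $\partial=\partial/\partial z$, and $t=z-p_k$ near $p_k$. Put
$$
\lambda_{1k}=-\frac{2n_{1k}+n_{2k}}3,\qquad
\lambda_{2k}=\lambda_{1k}+n_{1k}+1,\qquad
\lambda_{3k}=\lambda_{2k}+n_{2k}+1,
$$
so that $\lambda_{1k}+\lambda_{2k}+\lambda_{3k}=3$. By hypothesis, the integer $d=-3\sum_k\lambda_{1k}$ is prime to $3$. Hence $\varepsilon=e^{-2\pi i d/3}$ is a primitive cube root of unity.

Let $\mathcal Z$ be the set of operators $L=\partial^3+q_2\partial+q_3$ such that

* $q_j$ is an elliptic function, holomorphic on $X$, with poles of order at most $j$;
* at each $p_k$, the equation $Ly=0$ has three solutions $y_i=t^{\lambda_{ik}}h_i(t)$, $i=1,2,3$, with $h_i$ holomorphic and $h_i(0)=1$.

We show that $\mathcal Z$ is finite, that $\#\mathcal Z\le N$, and that the solutions of (1) inject into $\mathcal Z$.

Let $\widetilde X$ be the universal cover of $X$. The Wronskian of a holomorphic map $Y:\widetilde X\to\mathbb C^3$ is $W(Y)=\det(Y,Y',Y'')$. We say that $Y$ has monodromy $\rho$ if $Y\circ g=\rho(g)Y$ for all $g\in\pi_1(X)$. The group $\pi_1(X)$ is generated by loops $\ell_1,\ell_2$ along the periods $1,\tau$ and loops $\sigma_k$ around the $p_k$, with the single relation $\ell_1\ell_2\ell_1^{-1}\ell_2^{-1}=\sigma_0\cdots\sigma_m$.

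**Lemma 1.** *Up to conjugacy there is exactly one representation $\rho:\pi_1(X)\to SL_3(\mathbb C)$ with $\rho(\sigma_k)=e^{2\pi i\lambda_{1k}}I$ for all $k$. It is irreducible and is given by*
$$
\rho(\ell_1)=\begin{pmatrix}1&0&0\\0&\varepsilon&0\\0&0&\varepsilon^2\end{pmatrix},\qquad
\rho(\ell_2)=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix}.
$$

*Proof.* For $S=\rho(\ell_1)$ and $T=\rho(\ell_2)$, the relation reads $ST=\varepsilon TS$. The displayed matrices satisfy it.

Conversely, let $Sx=\mu x$ with $x\ne0$. Then $x,Tx,T^2x$ are eigenvectors of $S$ with eigenvalues $\mu,\varepsilon\mu,\varepsilon^2\mu$, so they form a basis. Since $\mu^3=\det S=1$, we may choose $x$ with $\mu=1$. Then $T^3x=cx$, and $c=\det T=1$. This gives the displayed matrices.

An invariant subspace is a sum of eigenlines of $S$, and $T$ permutes these cyclically. So $\rho$ is irreducible. ∎

From now on $\rho$ denotes this representation.

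**Lemma 2.** *$\mathcal Z$ is finite.*

*Proof.* Let $H$ be the vector space of holomorphic maps $Y:\widetilde X\to\mathbb C^3$ with monodromy $\rho$ whose branches near each $p_k$ have the form $t^{\lambda_{1k}}G(t)$, with $G$ holomorphic at $0$. If $Y\in H$ is nonzero, its values span a nonzero invariant subspace, which must be $\mathbb C^3$. So its components are linearly independent, and
$$
W(Y)\not\equiv0\qquad\text{for every } Y\in H\setminus\{0\}. \tag{2}
$$
Since $\det\rho=1$ and $W(t^\lambda G)=t^{3\lambda}W(G)$, the function $W(Y)$ is elliptic with at most $d$ poles. It therefore has at most $d$ zeros, counted with multiplicity. Thus a nonzero $Y\in H$ cannot vanish to order greater than $d$ at a fixed point of $\widetilde X$. Hence $\dim H<\infty$.

The set $\Sigma=\{Y\in H: W(Y)\equiv1\}$ is algebraic, because the value of $W(Y)$ at each point is a cubic form on $H$. It is also bounded. Indeed, if $Y_\nu\in\Sigma$ and $\|Y_\nu\|\to\infty$, then a subsequence of $Y_\nu/\|Y_\nu\|$ converges to some $Y\ne0$ with $W(Y)=\lim\|Y_\nu\|^{-3}=0$, contradicting (2). By (F2), $\Sigma$ is finite.

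Let $L\in\mathcal Z$, and let the components of $Y$ be a basis of solutions of $Ly=0$. As $L$ has no $\partial^2$ term, $W(Y)$ is a nonzero constant, so the monodromy lies in $SL_3(\mathbb C)$. Around $p_k$ it is $e^{2\pi i\lambda_{1k}}I$. By Lemma 1 we can choose the basis so that $Y\in H$, and after scaling $Y\in\Sigma$. Since $Y$ determines $L$, we get $\#\mathcal Z\le\#\Sigma$. ∎

**Lemma 3.** *$\#\mathcal Z\le N$.*

*Proof.* At $p_k$ write $t^3L(t^s)=\sum_{r\ge0}\chi_r(s)\,t^{s+r}$. With $[t^j]$ denoting a Laurent coefficient,
$$
\chi_0(s)=s(s-1)(s-2)+s[t^{-2}]q_2+[t^{-3}]q_3,\qquad
\chi_r(s)=s[t^{r-2}]q_2+[t^{r-3}]q_3\quad(r\ge1).
$$
For $L\in\mathcal Z$ we must have $\chi_0(s)=\prod_i(s-\lambda_{ik})$. Write this product as $s(s-1)(s-2)+\alpha_ks-2\beta_k$. In terms of the Weierstrass functions,
$$
\begin{aligned}
q_2&=\sum_k\big(\alpha_k\wp(z-p_k)+B_k\zeta(z-p_k)\big)+B,\\
q_3&=\sum_k\big(\beta_k\wp'(z-p_k)+D_k\wp(z-p_k)+A_k\zeta(z-p_k)\big)+D,
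\end{aligned}\tag{3}
$$
where $\sum A_k=\sum B_k=0$. Eliminating $A_0$ and $B_0$ identifies the operators of the form (3) with $\mathbb C^{3m+3}$. Assign

* weight $1$ to $B_1,\dots,B_m,D_0,\dots,D_m$,
* weight $2$ to $A_1,\dots,A_m,B$,
* weight $3$ to $D$.

The product of the weights is $3\cdot2^{m+1}$. For fixed $s$, the polynomial $\chi_r(s)$ has weighted degree at most $r$ in these coordinates.

Fix $k$ and $i$. A series $\sum_{r\ge0} c_rt^{\lambda_{ik}+r}$ with $c_0=1$ solves $Ly=0$ exactly when
$$
\chi_0(\lambda_{ik}+r)\,c_r=R_r:=-\sum_{l=0}^{r-1}\chi_{r-l}(\lambda_{ik}+l)\,c_l\qquad(r\ge1). \tag{4}
$$
The constant $\chi_0(\lambda_{ik}+r)$ vanishes only at the *resonances* $r=\lambda_{jk}-\lambda_{ik}$ with $j>i$. Define $c_r$ recursively by (4), except that at a resonance we set $c_r=0$ and $Q_{ijk}=R_r$. By induction, $c_r$ and $R_r$ are polynomials of weighted degree at most $r$.

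The common zero set of the $3m+3$ polynomials $Q_{ijk}$ is $\mathcal Z$. Indeed, where they vanish, the series just defined solve $Ly=0$, and they converge by (F1). Conversely, let $L\in\mathcal Z$. Subtracting from $y_i$ suitable multiples of the $y_j$ with $j>i$, in increasing order of $j$, makes its coefficients at the resonances zero. Its coefficients are then the $c_r$, and (4) gives $Q_{ijk}=0$.

By Lemma 2, for each coordinate $x$ there is a value $x^0$ that $x$ does not take on $\mathcal Z$. Substitute $x=x^0+\xi^w$, where $w$ is the weight of $x$ and $\xi$ is a new variable. Then $Q_{ijk}$ acquires ordinary degree at most $\lambda_{jk}-\lambda_{ik}$, and each point of $\mathcal Z$ has exactly $3\cdot2^{m+1}$ preimages. By (F3),
$$
3\cdot2^{m+1}\,\#\mathcal Z\le\prod_k\prod_{i<j}(\lambda_{jk}-\lambda_{ik})=3\cdot2^{m+1}N.\qquad∎
$$

**Lemma 4.** *The solutions of (1) inject into $\mathcal Z$.*

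*Proof.* Given a solution, put $a=\frac12e^{u/2}$ and $b=\frac12e^{v/2}$. Define real functions $\phi_1,\phi_2,\phi_3$ with sum zero by $e^{\phi_2-\phi_1}=a$ and $e^{\phi_3-\phi_2}=b$. Since $\Delta=4\partial\bar\partial$, system (1) is equivalent to
$$
2\partial\bar\partial(\phi_1,\phi_2,\phi_3)=(a^2,\;b^2-a^2,\;-b^2),\qquad
\phi_i=(\lambda_{ik}-i+1)\log|t|+O(1)\ \text{ near }p_k. \tag{5}
$$

*The curve.* Let
$$
P=\begin{pmatrix}\partial\phi_1&0&0\\ a&\partial\phi_2&0\\0&b&\partial\phi_3\end{pmatrix}.
$$
The form $\omega=P\,dz-P^*d\bar z$ takes values in $\mathfrak{su}(3)$. The integrability condition for $dF=F\omega$ is
$$\bar\partial P+\partial P^*=P^*P-PP^*.$$
Both sides are Hermitian, with zero $(3,1)$ entry. On the diagonal this is the differential equation in (5). On the subdiagonal it says $\bar\partial a=a\,\bar\partial(\phi_2-\phi_1)$ and $\bar\partial b=b\,\bar\partial(\phi_3-\phi_2)$, which hold by definition.

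So there is a solution $F=(f_1,f_2,f_3):\widetilde X\to SU(3)$, and deck transformations multiply it on the left by constant matrices in $SU(3)$. The orthogonal vectors $Y_i=e^{\phi_i}f_i$ satisfy $\bar\partial Y_1=0$ and $\partial Y_i=2(\partial\phi_i)Y_i+Y_{i+1}$ for $i=1,2$. Hence $Y=Y_1$ is holomorphic, has monodromy in $SU(3)$, and satisfies
$$
|Y|=e^{\phi_1},\qquad |Y\wedge Y'|=e^{\phi_1+\phi_2},\qquad W(Y)=1. \tag{6}
$$

*The exponents.* The monodromy around $p_k$ is unitary, hence diagonalizable. After a constant linear change, each component of $Y$ is therefore $t^\mu h(t)$, with $\mu\in[0,1)$ and $h$ single-valued. By (5) and (6), $h$ grows at most like a power of $1/|t|$, so it is meromorphic. Gaussian elimination among components with the same $\mu$ brings them to the form $t^{\mu_i}h_i(t)$, with $h_i(0)=1$ and $\mu_1<\mu_2<\mu_3$.

Then $|Y|$, $|Y\wedge Y'|$ and $|W(Y)|$ are comparable to
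$$|t|^{\mu_1},\qquad |t|^{\mu_1+\mu_2-1},\qquad |t|^{\mu_1+\mu_2+\mu_3-3},$$
since the leading coefficients are Vandermonde determinants in the $\mu_i$. Comparison with (5) and (6) gives $\mu_i=\lambda_{ik}$.

*The operator.* Since $W(Y)=1$, Cramer's rule gives $Y'''+q_2Y'+q_3Y=0$, where
$$q_2=\det(Y,Y'',Y'''),\qquad q_3=-\det(Y',Y'',Y''').$$
These functions are single-valued. Their orders at $p_k$ are at least $\sum_i\lambda_{ik}-5=-2$ and $\sum_i\lambda_{ik}-6=-3$. So $L=\partial^3+q_2\partial+q_3$ lies in $\mathcal Z$.

*Injectivity.* Suppose two solutions give the same $L$. Their curves satisfy $\widetilde Y=MY$ for a constant matrix $M$ with $\det M=1$. Both monodromies are unitary, so $M^*M$ commutes with the monodromy of $Y$. By Lemma 1 and Schur's lemma, $M^*M$ is scalar. It is positive with determinant $1$, so $M$ is unitary. By (6) the two solutions coincide. ∎

Lemmas 3 and 4 prove Theorem 1.

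## 3. Even solutions

**Theorem 2.** *Keep the hypothesis of Theorem 1, and suppose that $2p_k=0$ in $E$ for all $k$.*

*(a) If $n_{1k}$ and $n_{2k}$ are both odd for some $k$, then (1) has no even solution.*

*(b) Let $m=0$ and $p_0=0$, and suppose that $n_1=n_{10}$ and $n_2=n_{20}$ are not both odd. Let $2N_e$ be the unique even number among $n_1+1$, $n_2+1$, $n_1+n_2+2$. Then the number of even solutions lies between $1$ and $N_e$. It equals $N_e$ for all but finitely many $\tau$ modulo $SL_2(\mathbb Z)$.*

These statements are in [3, Theorems 1.4 and 1.5], except that the last one is obtained there only in three cases. With $n_1<n_2$, these are: $n_1$ odd; $n_2$ odd and $n_2-n_1\in\{1,5\}$; and $n_1$ even and $n_2=n_1+2$. We remove the restriction by specializing to a degenerate torus, where the roots are explicit.

**Lemma 5.** *The map of Lemma 4 is a bijection. It sends a solution to the unique $L\in\mathcal Z$ with $L(e^{2\phi_1})=0$.*

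*Proof.* Let $Y=(y_1,y_2,y_3)^T$ be holomorphic with $W(Y)=1$. Then $L|Y|^2=\sum\bar y_i\,Ly_i$. Applying $\bar\partial$ and $\bar\partial^2$ shows that this vanishes exactly when $LY=0$. This proves the second statement.

Given $L\in\mathcal Z$, take $Y\in\Sigma$ with $LY=0$, and define $\phi_1,\phi_2,\phi_3$ with sum zero by (6). They are single-valued because $\rho$ is unitary. The order computation in Lemma 4 gives the asymptotics in (5).

For a nonvanishing holomorphic vector $G$ we have $2\partial\bar\partial\log|G|=|G\times G'|^2/|G|^4$. Apply this to $G=Y$, and to $G=Y\times Y'$, for which $G\times G'=W(Y)Y=Y$. We obtain $2\partial\bar\partial\phi_1=a^2$ and $2\partial\bar\partial\phi_3=-b^2$. So (5) holds, and $L(e^{2\phi_1})=L|Y|^2=0$. ∎

*Proof of Theorem 2.* By Lemma 5, replacing $z$ by $-z$ in a solution replaces $(q_2(z),q_3(z))$ by $(q_2(-z),-q_3(-z))$. So even solutions correspond to those $L\in\mathcal Z$ with $q_2$ even and $q_3$ odd. For any operator (3) with this parity, $\chi_r=0$ for odd $r$ at each $p_k$. Hence $c_r=R_r=0$ for odd $r$.

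(a) Translate so that $p_k=0$. Suppose that an even solution exists, and take $Y\in\Sigma$ with $LY=0$. All exponent differences at $0$ are even, so $z^{-\lambda_{1k}}Y$ is even near $0$.

The local monodromies are scalar, so $f=[Y]\in\mathbb P^2$ is single-valued on the preimage of $X$ in $\mathbb C$. It is even, and $f(z+1)=Sf(z)$ with $S=\rho(\ell_1)$. Thus
$$Sf(z)=f(z+1)=f(-z-1)=S^{-1}f(z).$$
But $S^2$ has only three fixed points in $\mathbb P^2$. So $f$ is constant, contradicting $W(Y)=1$.

(b) The operators with the required parity are $L=\partial^3+(\alpha_0\wp+B)\partial+\beta_0\wp'$. Let $\lambda$ and $\lambda+2N_e$ be the two exponents whose difference is even. Note that $\lambda\notin\mathbb Z$. The two conditions at odd resonances hold automatically. So even solutions correspond to the distinct roots $B$ of the single polynomial $Q=R_{2N_e}$, formed from the exponent $\lambda$.

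The coefficient $[z^{r-2}]\wp$ is a polynomial in the invariants $g_2,g_3$, homogeneous of weight $r$ when these have weights $4,6$. The parameter $B$, of weight $2$, enters only through $\chi_2(s)=Bs$. By (4), $Q\in\mathbb C[B,g_2,g_3]$ is homogeneous of weight $2N_e$. Its coefficient of $B^{N_e}$ is a nonzero multiple of $\prod_{l=0}^{N_e-1}(\lambda+2l)\neq0$. So $Q$ has between $1$ and $N_e$ distinct roots.

Now specialize to $(g_2,g_3)=(\frac43,-\frac8{27})$, where $\wp=\sinh^{-2}z+\frac13$. With $\widehat B=B+\alpha_0/3$, differentiation gives
$$
L(\sinh^s z)=\cosh z\,\big(\chi_0(s)\sinh^{s-3}z+s(s^2+\widehat B)\sinh^{s-1}z\big).
$$
Let $\widehat B=-(\lambda+2l)^2$ with $0\le l<N_e$. Since $\chi_0(\lambda+2r)\neq0$ for $0<r<N_e$, this formula yields a terminating solution $\sum_{r=0}^l\gamma_r\sinh^{\lambda+2r}z$ with $\gamma_0=1$. That solution is $z^\lambda$ times an even power series, so $Q=0$ by (4).

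These $N_e$ values of $\widehat B$ are distinct because $\lambda\notin\mathbb Z$. Hence the discriminant of $Q$ with respect to $B$ is a nonzero weighted homogeneous polynomial in $g_2,g_3$. As $g_2(\tau)$ and $g_3(\tau)$ are algebraically independent, it is a nonzero modular form. It therefore has finitely many zeros modulo $SL_2(\mathbb Z)$. ∎

## 4. The $SU(n)$ system

Chen and Lin announced in [3] that parts of their work extend to higher rank. Our proof needs only changes of bookkeeping. For $n\ge2$ and integers $n_{ik}\ge0$, consider
$$
\Delta u_i+2e^{u_i}-e^{u_{i-1}}-e^{u_{i+1}}=4\pi\sum_{k=0}^m n_{ik}\delta_{p_k}\qquad(1\le i<n), \tag{7}
$$
where the terms $e^{u_0}$ and $e^{u_n}$ are omitted. Define exponents by $\lambda_{i+1,k}-\lambda_{ik}=n_{ik}+1$ and $\sum_{i=1}^n\lambda_{ik}=\binom n2$.

**Theorem 3.** *If $d=\sum_{i,k}(n-i)n_{ik}$ is prime to $n$, then the number of solutions of (7) is at most*
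$$
\frac1n\prod_{k=0}^m\ \prod_{1\le i<j\le n}\frac{\lambda_{jk}-\lambda_{ik}}{j-i}.
$$

*Proof.* Define $\mathcal Z$ as before, with $L=\partial^n+\sum_{j=2}^nq_j\partial^{n-j}$. We have $d=-n\sum_k\lambda_{1k}$, and $\varepsilon=e^{-2\pi id/n}$ is a primitive $n$th root of unity.

In Lemma 1, use the basis $x,Tx,\dots,T^{n-1}x$. The conditions $\det S=\det T=1$ show that the eigenvalues of $S$ are all the $n$th roots of $(-1)^{n-1}$, and that $T^nx=(-1)^{n-1}x$. So there is again one conjugacy class, and it is irreducible. Lemma 2 is unchanged, with $W$ now homogeneous of degree $n$.

In Lemma 3, let $V_r$ be the space of elliptic functions that are holomorphic on $X$ and have poles of order at most $r$. Then $\dim V_0=1$ and $\dim V_r=r(m+1)$ for $r\ge1$. The exponents fix $q_j$ modulo $V_{j-1}$. Choose a basis adapted to $V_0\subset\dots\subset V_{j-1}$, and give weight $j-r$ to the coefficient of a basis vector that first appears in $V_r$.

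Since $\chi_l$ is linear in the coefficients $[t^{l-j}]q_j$, it has weighted degree at most $l$. There are $(m+1)\binom n2$ coordinates, and equally many polynomials $Q_{ijk}$, of weighted degrees at most $\lambda_{jk}-\lambda_{ik}$. The product of the weights is
$$
\prod_{j=2}^n\frac j{j-1}\big((j-1)!\big)^{m+1}=n\prod_{i<j}(j-i)^{m+1}.
$$
This gives the stated bound for $\#\mathcal Z$.

In Lemma 4, let $\sum_i\phi_i=0$ and $e^{\phi_{i+1}-\phi_i}=a_i:=\frac12e^{u_i/2}$, and put $a_0=a_n=0$. On $X$, system (7) becomes $2\partial\bar\partial\phi_i=a_i^2-a_{i-1}^2$. Take $P$ with diagonal entries $\partial\phi_i$ and subdiagonal entries $a_i$. Formula (6) becomes
$$|Y\wedge Y'\wedge\dots\wedge Y^{(i-1)}|=e^{\phi_1+\dots+\phi_i},\qquad W(Y)=1,$$
and the rest of the argument is the same. ∎
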